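\documentclass[10pt,twocolumn]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Best-of-Three Voting on Dense Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph whose vertices are red or blue. In a round of Best-of-three voting, all vertices simultaneously take the majority colour of three random neighbours. Suppose that $G$ has minimum degree $d=n^{\Omega(1/\log\log n)}$, and that the initial colours are independent and blue with probability $1/2-\delta$, where $\delta\geq(\log d)^{-C}$. Kang and Rivera showed that, with high probability, all vertices are then red after $O(\log\log n)+O(\log\delta^{-1})$ rounds. We prove their theorem by showing that a single potential shrinks by the same factor in every round. The proof uses only the inequality of arithmetic and geometric means and a birthday estimate. It needs no coupling, no concentration inequality and no division of time into phases.
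\end{abstract}

\section{Introduction}

A consensus protocol lets the vertices of a network agree on one opinion through local communication. One would like agreement to come quickly, and to be on the opinion that most vertices held at the start. In the Best-of-$k$ protocols, each vertex repeatedly polls $k$ random neighbours and follows the majority of the poll.

For $k=1$ this is the voter model. On a connected non-bipartite graph, an opinion wins with probability proportional to the total degree of its initial supporters \cite{HP}, so a small initial lead gives only a small advantage.

Larger polls amplify a lead. On the complete graph with two opinions, Best-of-two and Best-of-three reach consensus in $O(\log n)$ rounds, and both have also been analysed with many opinions \cite{DGMSS,BCNPST,GL}.

Most results for other graphs rely on expansion. Logarithmic bounds for Best-of-two on expanders, given a sufficient initial lead, were proved in \cite{CER,CERRS}. Shimizu and Shiraga obtained sublogarithmic bounds for both protocols on stochastic block models \cite{SS1} and on good expanders \cite{SS2}.

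Expansion matters less when the initial opinions are independent and biased. From such a start, Abdullah and Draief \cite{AD} proved a doubly logarithmic bound for odd $k\geq5$ on sparse random graphs with a given degree sequence. Kang and Rivera \cite{KR} did so for $k=3$ on every graph of large minimum degree. Later, Cruciani, Mimun, Quattropani and Rizzo \cite{CMQR} studied how long such an initial majority survives under one-sided noise, on graphs of minimum degree $\omega(\log n)$.

\subsection{Main Results}

We give a new proof of the main theorem of \cite{KR}.

\begin{theorem}[Kang and Rivera]\label{thm:main}
Fix $C>0$. Let $G$ have $n$ vertices and minimum degree $d=n^{\alpha}$ with $\alpha=\Omega(1/\log\log n)$, and let $(\log d)^{-C}\leq\delta\leq1/2$. Start Best-of-three voting from independent colours, each blue with probability $1/2-\delta$ and red otherwise. With high probability, every vertex is red after $O(\log\log n)+O(\log\delta^{-1})$ rounds.
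\end{theorem}

Our proof gives an explicit number of rounds, and failure probability at most $1/n$ for large $n$.

The closest earlier work is \cite{KR} itself, which contains the only other proof of Theorem~\ref{thm:main} that we know. It builds the random directed acyclic graph of all polls that influence one vertex, and cuts it into two parts. The lower part is coupled with a process in which repeated samples are declared blue. This leads to a recursion with error terms, which is analysed in three ranges. The upper part is transformed into a ternary tree and handled by two binomial tail estimates.

The usual alternative, followed for example in \cite{SS2,CMQR}, is to track the proportion of each colour by concentration inequalities, either globally or in each neighbourhood. This also produces a recursion with an error term, valid outside an exceptional event. To reach exact consensus one then needs a further argument, once the blue proportion is as small as the error.

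We instead bound the probability that a given small set is entirely blue. After a suitable weighting, repeated samples cost only a constant factor per round, and there is no additive error or exceptional event. One inequality therefore covers the whole process, from the growth of the initial bias to the disappearance of the last blue vertex.

Several ingredients are borrowed. The union bound over single vertices, the estimate for the chance of a repeated sample, and the idea of looking backwards in time are in \cite{KR}, which credits the last also to \cite{AD}. Formula~\eqref{eq:round} below is the standard description of a round (see \cite{SS1}). Studying the probability that a set is monochromatic is classical in the duality theory of particle systems \cite{Lig}. What we add is the potential~\eqref{eq:potential} and the proof that it contracts. No result of these works is used in the proof.

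\section{Model and Proof Strategy}

Let $G=(V,E)$ have minimum degree $d$, and let $B_t$ be the set of blue vertices after $t$ rounds. The set $B_0$ contains each vertex independently with probability $1/2-\delta$, where $0<\delta\leq1/2$. In each round, every vertex draws three uniform neighbours with replacement, all draws being independent, and takes the colour held by at least two of them. If $B_t$ is empty, it stays empty.

Write $x_t(v)$ for the fraction of the neighbours of $v$ that lie in $B_t$, and put $f(x)=3x^2-2x^3$. Given $B_t$, the new colours are independent, and $v$ becomes blue with probability $f(x_t(v))$. Hence, for every $S\subseteq V$,
\begin{equation}\label{eq:round}
\Prob(S\subseteq B_{t+1})=\E\prod_{v\in S}f(x_t(v)).
\end{equation}

As $d\to\infty$ in Theorem~\ref{thm:main}, we assume throughout that $d\geq2^{26}$. Define the real number $K\geq12$ and the weights $w(m)$ by
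\[
2^{K+1}=\sqrt d,\qquad w(m)=2^m m^K.
\]
Fix a number of rounds $T$. For $0\leq t\leq T$, our potential is
\begin{equation}\label{eq:potential}
\Phi_t=\max_{1\leq|S|\leq2^{T-t}}w(|S|)\,\Prob(S\subseteq B_t),
\end{equation}
where $S$ ranges over deterministic subsets of $V$. We will show that $\Phi_{t+1}\leq(3/4)^K\Phi_t$ provided $16^T\leq d$.

There are two steps. Section~\ref{sec:majority} compares $m$ blue vertices at time $t+1$ with $\lceil3m/2\rceil$ blue samples at time $t$. The weight $m^K$ turns this growth into a gain of $(2/3)^K$, which is a negative power of $d$. Section~\ref{sec:sampling} shows that repetitions among the samples lose at most a factor $e$.

\section{Majority Step}\label{sec:majority}

The first lemma applies the inequality of arithmetic and geometric means (AM--GM) twice.

\begin{lemma}\label{lem:majority}
Let $S\subseteq V$ have size $m\geq1$, and let $k=\lceil3m/2\rceil$. For every $t\geq0$,
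\[
2^m\,\Prob(S\subseteq B_{t+1})\leq\tfrac32\,2^k\max_{v\in V}\E\big[x_t(v)^k\big].
\]
\end{lemma}

\begin{proof}
For $x\in[0,1]$ put $y=2x$ and $r=3/2-x$, so that $2f(x)=y^2r$. Since $y+r+r=3$, AM--GM gives $yr^2\leq1$. Let $j=\lfloor m/2\rfloor$. Then $2m=k+j$ and $m-2j\in\{0,1\}$, so
\[
(2f(x))^m=y^k\,(yr^2)^j\,r^{m-2j}\leq\tfrac32(2x)^k.
\]
By AM--GM again,
\begin{align*}
\prod_{v\in S}2f(x_t(v))
&\leq\frac1m\sum_{v\in S}\big(2f(x_t(v))\big)^m\\
&\leq\tfrac32\,2^k\cdot\frac1m\sum_{v\in S}x_t(v)^k.
\end{align*}
Take expectations and use~\eqref{eq:round}.
\end{proof}

\section{Sampling Step}\label{sec:sampling}

The moment in Lemma~\ref{lem:majority} is itself the probability that a set is entirely blue, so the potential controls it.

\begin{lemma}\label{lem:sampling}
Suppose that $16^T\leq d$ and $0\leq t\leq T$. For every $v\in V$ and every integer $1\leq k\leq2^{T-t}$,
\[
w(k)\,\E\big[x_t(v)^k\big]\leq e\,\Phi_t.
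\]
\end{lemma}

\begin{proof}
Draw $k$ uniform neighbours of $v$, independently of each other and of the voting process. Let $W$ be the set of vertices drawn, and let $R=k-|W|$ be the number of draws that repeat an earlier one. Conditioning on $B_t$ shows that $\E[x_t(v)^k]=\Prob(W\subseteq B_t)$.

For $i\geq1$ we have $w(i+1)/w(i)\leq2^{K+1}=\sqrt d$, so $w(k)\leq d^{R/2}\,w(|W|)$. The set $W$ is independent of $B_t$ and $1\leq|W|\leq2^{T-t}$. Conditioning on $W$ and using~\eqref{eq:potential} therefore gives
\[
w(k)\,\Prob(W\subseteq B_t)\leq\Phi_t\,\E\big[d^{R/2}\big].
\]
Whatever the earlier draws were, the next one is a repeat with probability at most $k/d$. Each repeat multiplies $d^{R/2}$ by $\sqrt d$. Thus
\[
\E\big[d^{R/2}\big]\leq\Big(1+\frac{k}{\sqrt d}\Big)^k\leq e^{k^2/\sqrt d}\leq e,
\]
because $k^2\leq4^T\leq\sqrt d$.
\end{proof}

Together, the two lemmas make the potential contract.

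\begin{proposition}\label{prop:vertex}
If $16^T\leq d$, then every $v\in V$ satisfies
\[
\Prob(v\in B_T)\leq\bigg(\frac K\delta\Big(\frac34\Big)^T\bigg)^K.
\]
\end{proposition}

\begin{proof}
Let $t<T$, and let $S$ have size $m$ with $1\leq m\leq2^{T-t-1}$. Then $k=\lceil3m/2\rceil\leq2m\leq2^{T-t}$, so Lemmas~\ref{lem:majority} and~\ref{lem:sampling} give
\[
w(m)\,\Prob(S\subseteq B_{t+1})\leq\frac{3e}2\Big(\frac mk\Big)^K\Phi_t.
\]
Here $m/k\leq2/3$ and $3e/2<4.1<(9/8)^{12}\leq(9/8)^K$. Hence
\[
\Phi_{t+1}\leq(3/4)^K\,\Phi_t.
\]
At time $0$, a set $S$ of size $m\geq1$ satisfies
\begin{align*}
w(m)\,\Prob(S\subseteq B_0)&=m^K(1-2\delta)^m\\
&\leq\big(me^{-\delta m/K}\big)^K.
\end{align*}
Since $e^{-z}\leq1/z$ for $z>0$, this shows that $\Phi_0\leq(K/\delta)^K$. Taking $S=\{v\}$ in~\eqref{eq:potential}, we conclude that $\Prob(v\in B_T)\leq\Phi_T\leq(3/4)^{KT}(K/\delta)^K$.
\end{proof}

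It remains to choose $T$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
T=\Big\lceil\log_{4/3}\big(Kn^{2/K}/\delta\big)\Big\rceil.
\]
As $K=\Theta(\alpha\log n)$, both $\log K$ and $(\log n)/K$ are $O(\log\log n)$. Thus $T=O(\log\log n)+O(\log\delta^{-1})$. Since $\delta^{-1}\leq(\log n)^C$, it follows that $16^T=(\log n)^{O(1)}$, which is less than $d=n^{\Omega(1/\log\log n)}$ for large $n$. Proposition~\ref{prop:vertex} now gives $\Prob(v\in B_T)\leq n^{-2}$ for every $v$. By a union bound, all vertices are red at time $T$ with probability at least $1-1/n$.
\end{proof}

\begin{remark}
The initial colouring enters the proof only through the bound $\Prob(S\subseteq B_0)\leq(1/2-\delta)^{|S|}$. So Theorem~\ref{thm:main} also holds for independent colours with unequal blue probabilities, each at most $1/2-\delta$, and for a uniformly random blue set of any fixed size at most $(1/2-\delta)n$.
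\end{remark}

\end{document}
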